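\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tabularx,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\def\Z{{\mathbb{Z}}}
\def\F{{\mathbb{F}}}
\def\Q{{\mathbb{Q}}}
\def\PP{{\mathbb{P}}}
\def\Kbar{{\overline{K}}}
\def\V{{\mathcal{V}}}
\def\calA{{\mathcal{A}}}
\def\calK{{\mathcal{K}}}
\def\calM{{\mathcal{M}}}
\def\calN{{\mathcal{N}}}
\def\calO{{\mathcal{O}}}
\def\calT{{\mathcal{T}}}
\DeclareMathOperator{\Vis}{Vis}
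\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{On the dimensions of minimal visualizations of the Shafarevich--Tate group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banwait, Caro and Chidambaram answered a question of Mazur by finding an elliptic curve for which $\Sha(E)[5]$ has minimal visualizations of dimensions $2$ and $3$. We show that, for any abelian variety $A$ over a number field $K$, every nonzero finite subgroup of $H^1(K,A)$ has minimal visualizations of every sufficiently large dimension. For an elliptic curve $E$ and a nonzero subgroup of $\Sha(E)[n]$ with $r$ generators, every dimension $d\ge 3rn$ occurs. For an element of order $2$, $3$ or $6$, every dimension from the visibility dimension onwards occurs. We also prove Mazur's guess that the de Jong construction yields a minimal visualization of every nonzero element of $\Sha(E)$, which was open for orders greater than $2$.
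\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $A$ be an abelian variety over a number field $K$, and let $A\hookrightarrow B$ be an embedding into a second abelian variety. Following Mazur \cite{Mazur}, the elements of
\[
\Vis_B H^1(K,A):=\ker\bigl(H^1(K,A)\longrightarrow H^1(K,B)\bigr)
\]
are said to be \textsf{visible} in $B$. They are the torsors under $A$ that occur as cosets of $A$ in $B$. The classes of most interest are those in the Shafarevich--Tate group $\Sha(A)$. Every class $\sigma$ is visible in some $B$, and the least possible value of $\dim B$ is the \textsf{visibility dimension} of $\sigma$. Table~\ref{tab:lit} lists the earlier results closest to this paper; there $E$ denotes an elliptic curve.

\begin{table}[htbp]
\centering
\caption{Earlier work on small visualizations}\label{tab:lit}
\begin{tabularx}{\textwidth}{l X}
\toprule
\textbf{Authors (year)} & \textbf{Result}\\
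\midrule
Mazur (1999) \cite{Mazur} & A class in $\Sha(E)[3]$ is visible in an abelian surface\\
\addlinespace
Cremona--Mazur (2000) \cite{CM} & Visibility in Jacobians, by a construction of de Jong\\
\addlinespace
Klenke (2001) \cite{Klenke} & A class in $H^1(K,E)[2]$ is visible in an abelian surface\\
\addlinespace
Agashe--Stein (2002) \cite{AS} & A class in $\Sha(E)[n]$ is visible in dimension $n$\\
\addlinespace
Fisher (2014) \cite{Fisher14} & Some classes of orders $6$ and $7$ are visible in no surface\\
\addlinespace
Banwait--Caro--Chidambaram (2026) \cite{BCC} & Minimal visualizations can have different dimensions\\
\addlinespace
Fisher (2026) \cite{Fisher26} & Two classes in $\Sha(E)[2]$ are visible in a common surface\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Minimal visualizations}

The following definition is due to Mazur and appears in \cite{BCC}. We state it for subgroups, so as to treat both categories of that paper together.

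\begin{definition}
Let $S$ be a finite subgroup of $H^1(K,A)$. The objects of the \textsf{visibility category} $\V(A/K,S)$ are the embeddings $A\hookrightarrow B$ of abelian varieties over $K$ with $S\subset\Vis_BH^1(K,A)$. Its morphisms are the injective homomorphisms that restrict to the identity on $A$. An object $B$ is \textsf{minimal} if no proper abelian subvariety of $B$ containing $A$ is an object.
\end{definition}

The categories $\V(A/K,\sigma)$ and $\V(A/K,n)$ of \cite{BCC} are the cases $S=\langle\sigma\rangle$ and $S=\Sha(A)[n]$. If $S\ne0$, an object $B$ with $B/A$ simple is minimal.

\subsection{Two questions about minimal visualizations}

Mazur asked how far the minimal objects of one category can differ, and which constructions produce them \cite[Questions 1.2 and 1.3]{BCC}. We study the following forms of his questions.

\begin{question}\label{q:dim}
Which integers are dimensions of minimal objects of $\V(A/K,S)$?
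\end{question}

For the elliptic curve $E/\Q$ with label \texttt{161472.bz.1}, Banwait, Caro and Chidambaram found minimal objects of $\V(E/\Q,5)$ of dimensions $2$ and $3$ \cite[Theorem 1.5]{BCC}. They also showed that an element of order $n$ in the Shafarevich--Tate group of any elliptic curve has a minimal visualization of dimension $n$ \cite[Theorem 1.6]{BCC}.

Such an element $\sigma$ is represented by a central division algebra $D_\sigma$ of degree $n$ over $K(E)$. A \textsf{de Jong curve} for $\sigma$ is a degree $n$ cover $X\to E$, totally ramified at some point, whose function field is a maximal subfield of $D_\sigma$.

\begin{question}\label{q:dejong}
Does every nonzero $\sigma\in\Sha(E)$ have a de Jong curve whose Jacobian is a minimal visualization?
\end{question}

Mazur guessed that it does. In \cite[Theorems 1.8 and 1.12]{BCC} this is proved for order $2$, and checked by computer for order $3$ when $E/\Q$ has conductor below $300{,}000$ and no rational $3$-isogeny. The general case of order at least $3$ is left open there.

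\subsection{Answers to the questions}

Our first result shows that the phenomenon of \cite[Theorem 1.5]{BCC} occurs whenever $S\neq0$, and that only finitely many dimensions can be missed.

\begin{theorem}\label{thm:all_large}
Let $A$ be an abelian variety over a number field $K$, and let $S$ be a nonzero finite subgroup of $H^1(K,A)$. For every sufficiently large integer $d$, the category $\V(A/K,S)$ has infinitely many minimal objects of dimension $d$. They can be taken to be Jacobians $B$ with $\End_{\Kbar}(B/A)=\Z$, pairwise non-isogenous over $\Kbar$.
\end{theorem}

For elliptic curves we give a threshold that does not depend on $E$ or $K$.

\begin{theorem}\label{thm:linear}
Let $E$ be an elliptic curve over a number field $K$, and let $S$ be a nonzero subgroup of $\Sha(E)[n]$ generated by $r$ elements. Then $\V(E/K,S)$ has a minimal object of dimension $d$ for every $d\ge 3rn$. In particular, an element of $\Sha(E)$ of order $n\ge2$ has a minimal visualization of every dimension $d\ge3n$.
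\end{theorem}

For comparison, gluing $r$ restrictions of scalars visualizes $S$ in dimension $r(n-1)+1$. The objects in Theorem~\ref{thm:linear} have non-simple quotient $B/E$. We use local conditions to force a quadratic twist of $E$ to occur in a minimal object, and then attach to this twist a Prym variety whose dimension we can prescribe.

Next, Question~\ref{q:dejong} has a positive answer for every order.

\begin{theorem}\label{thm:dejong}
Let $E$ be an elliptic curve over a number field $K$, and let $\sigma\in\Sha(E)$ have order $n\ge2$. For every $g\ge n^4$ there are infinitely many de Jong curves $X$ for $\sigma$, of genus $g$, such that $\Jac(X)$ is a minimal object of $\V(E/K,\sigma)$ and $\End_{\Kbar}(\Jac(X)/E)=\Z$.
\end{theorem}

Finally, for some small orders there are no gaps at all.

\begin{theorem}\label{thm:small}
Let $\sigma\in\Sha(E)$ have order $2$, $3$ or $6$. Then $\V(E/K,\sigma)$ has a minimal object of dimension $d$ if and only if $d$ is at least the visibility dimension of $\sigma$. For orders $2$ and $3$ this means $d\ge2$.
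\end{theorem}

The same conclusion holds for the elements of order $5$ on the curve \texttt{161472.bz.1} (Example~\ref{ex:five}). In general we do not determine which dimensions between the visibility dimension and $3n$ occur; see Question~\ref{q:gaps}.

Section~\ref{sec:prelim} contains the tools common to the proofs. Theorems~\ref{thm:all_large}, \ref{thm:linear}, \ref{thm:dejong} and \ref{thm:small} are proved in Sections~\ref{sec:large}, \ref{sec:linear}, \ref{sec:dejong} and \ref{sec:small} respectively.

\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is a number field. Subvarieties, isogenies and simplicity are understood over $K$ unless another field is named. For a Galois submodule $\Delta$ of an abelian variety $P$, we say that a class in $H^1(K,\Delta)$ \textsf{dies in $P$} if its image in $H^1(K,P)$ is zero.

\subsection{Gluing along a finite module}

We need the usual gluing construction (see \cite[Section 2.5]{BCC}) with several factors. Let $P_1,\dots,P_s$ be pairwise non-isogenous simple abelian varieties. Let $\Delta$ be a finite Galois module, with a homomorphism $\alpha\colon\Delta\to A$ and an injective homomorphism $\beta=(\beta_i)\colon\Delta\to\prod P_i$. Put $B=(A\times\prod P_i)/\Delta$. Since $\beta$ is injective, $A$ embeds in $B$. For $I\subset\{1,\dots,s\}$ put
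\[
P_I=\prod_{i\in I}P_i,\qquad \Delta_I=\bigcap_{i\notin I}\ker\beta_i,\qquad B_I=(A\times P_I)/\Delta_I .
\]
We say that $B_I$ is obtained by \textsf{omitting} the factors $P_i$ with $i\notin I$.

\begin{lemma}\label{lem:glue}
The abelian subvarieties of $B$ containing $A$ are the $B_I$, and
\[
\Vis_{B_I}H^1(K,A)=\alpha_*\ker\bigl(H^1(K,\Delta_I)\to H^1(K,P_I)\bigr).
\]
\end{lemma}

\begin{proof}
Under the isogeny $A\times\prod P_i\to B$, these subvarieties correspond to the abelian subvarieties of $\prod P_i$, which are the $P_I$. A class $\sigma$ is visible in $B_I$ exactly when $(\sigma,0)$ lies in the image of $H^1(K,\Delta_I)\to H^1(K,A)\times H^1(K,P_I)$.
\end{proof}

Visible subgroups grow with the ambient variety. So to prove minimality it is enough to omit one factor at a time.

\subsection{Brauer classes}

Let $V/K$ be smooth, projective and geometrically integral, with a rational point, and put $\Br_1(V)=\ker(\Br V\to\Br V_{\Kbar})$. The Hochschild--Serre spectral sequence gives an exact sequence, functorial in $V$,
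\begin{equation}\label{eq:HS}
0\to\Br K\to\Br_1(V)\to H^1(K,\Pic V_{\Kbar})\to0 .
\end{equation}
Let $A^\vee$ be the dual of $A$, so that $A=\Pic^0(A^\vee)$. For $\sigma\in H^1(K,A)$, let $b_\sigma\in\Br_1(A^\vee)$ be the unique class that lifts the image of $\sigma$ in $H^1(K,\Pic A^\vee_{\Kbar})$ and vanishes at the origin. The next lemma is the principle behind the de Jong construction \cite{CM}.

\begin{lemma}\label{lem:brauer}
Let $X$ be a smooth projective geometrically integral curve with $X(K)\ne\varnothing$, and let $\pi\colon X\to A^\vee$ satisfy $\pi^*b_\sigma=0$. Then $\pi^*\colon A\to\Jac(X)$ sends $\sigma$ to zero in $H^1(K,\Jac(X))$.
\end{lemma}

\begin{proof}
By \eqref{eq:HS}, $\sigma$ maps to zero in $H^1(K,\Pic X_{\Kbar})$. A rational point makes $\Jac(X)(\Kbar)$ a direct summand of the Galois module $\Pic X_{\Kbar}$.
\end{proof}

\subsection{Specialization}

We use Hilbert's irreducibility theorem in the following form \cite[Chapter 3]{SerreTopics}. Let $U$ be a dense open subset of an affine space over $K$. The complement of a thin subset of $U(K)$ is dense in $\prod_{v\in\Sigma}U(K_v)$ for every finite set of places $\Sigma$. If $K'/K$ is finite, a thin subset of $U(K')$ meets $U(K)$ in a thin set.

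\begin{lemma}[Serre, Noot \cite{Noot}]\label{lem:spec}
Let $\mathcal Q$ be an abelian scheme over $U$, with generic fiber $Q$. For $u\in U(K)$ outside a thin set, specialization gives isomorphisms
\[
\End_{K(U)}(Q)\otimes\Q\cong\End_K(\mathcal Q_u)\otimes\Q,\qquad
\End_{\overline{K(U)}}(Q)\otimes\Q\cong\End_{\Kbar}(\mathcal Q_u)\otimes\Q .
\]
\end{lemma}

\begin{proof}
Outside a thin set, the $\ell$-adic Galois representations of $\mathcal Q_u$ and $Q$ have the same image \cite[\S10.6]{SerreMW}. By Faltings' theorem over finitely generated fields \cite[Chapter VI]{FW}, the two algebras on each side become, over $\Q_\ell$, the commutant of this image and the commutant of a small open subgroup of it.
\end{proof}

We shall apply the lemma to $\mathcal Q\times A_0$, for a fixed abelian variety $A_0/K$. It then shows that the vanishing of $\Hom(A_0,Q)$ is also preserved. Taking for $A_0$ the product of the fibers already chosen, we obtain infinitely many isogeny classes.

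\subsection{Curves in a linear system}

The following is a variant of a theorem of Ciliberto and van der Geer on hyperplane sections \cite{CvdG}. We include a proof, by the classical method of correspondences, because we need base points and hyperelliptic curves.

\begin{proposition}\label{prop:system}
Let $Y$ be a smooth projective surface over $\Kbar$. Let $\Lambda$ be a linear system on $Y$ without fixed components, whose rational map $\phi$ has two-dimensional image. Let $X$ be the normalization of the generic member, a curve over $\Kbar(\Lambda)$, and assume that its genus exceeds $\dim\Pic^0(Y)$.
\begin{enumerate}
\item The curve $X$ is geometrically irreducible, and $\Pic^0(Y)\to\Jac(X)$ is injective. Let $Q$ be the quotient.
\item Suppose that $\phi|_X$ is birational onto its image, or is birationally the quotient by a hyperelliptic involution. Then over $\Kbar(\Lambda)$ we have $\End(Q)=\Z$, and $\Hom(A_0,Q)=0$ for every abelian variety $A_0/\Kbar$.
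\item Suppose in addition that $\Jac(X)$ has semistable reduction at every codimension one point of the complement of some hyperplane in $\Lambda$. Then the conclusions of \textup{(2)} hold over the algebraic closure of $\Kbar(\Lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}, the curve $X$ and its pullback to any connected finite \'etale cover of $Y$ are geometrically irreducible. So no nontrivial torsion line bundle on $Y$ becomes trivial on $X$, and the kernel of $\Pic^0(Y)\to\Jac(X)$ is zero.

(2) Let $Y^\circ$ be the complement of the base locus, and let $\Omega\subset Y^\circ\times Y^\circ$ be the open set where $\phi(y)\neq\phi(y')$. The variety
\[
\mathcal I=\{(y,y',D)\in\Omega\times\Lambda : y,y'\in D\}
\]
is a projective bundle over $\Omega$. Hence $\Pic\mathcal I$ is generated by $\Pic(Y\times Y)$ and $\calO_\Lambda(1)$. This group surjects onto the Picard group of the generic fiber of $\mathcal I\to\Lambda$, which is an open subset of $X\times X$. The curves in its complement are fibers of the two projections, the diagonal, and, in the second case, the graph of the hyperelliptic involution. As correspondences these act on $\Jac(X)$ by $0$, $1$ and $-1$. A line bundle coming from $Y\times Y$ acts by a map with image in $\Pic^0(Y)$. Thus every line bundle on $X\times X$ acts on $Q$ by an integer.

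Every endomorphism of $Q$ has a nonzero multiple that lifts to $\Jac(X)$. A further multiple is induced by a line bundle on $X\times X$: take a norm from a field over which $X$ has a point. Therefore $\End(Q)=\Z$.

Similarly, $\{(y,D):y\in D\}$ is a projective bundle over $Y^\circ$, so $\Pic(X\times A_0)$ is generated by $\Pic(Y\times A_0)$ and $\Pic X$. Every homomorphism $A_0\to\Jac(X)$ therefore has image in $\Pic^0(Y)$, and $\Hom(A_0,Q)=0$.

(3) We argue as in \cite{Ribet}. The absolute Galois group of $\Kbar(\Lambda)$ acts on the geometric endomorphisms of $Q\times A_0$ through a finite quotient. At a point of semistable reduction inertia acts unipotently on the Tate module, hence trivially on these endomorphisms. Their field of definition is thus unramified in codimension one over an affine space. By purity, and because affine space is simply connected, this field is $\Kbar(\Lambda)$.
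\end{proof}

\subsection{Divisors on genus one curves}\label{subsec:divisors}

Let $E/K$ be an elliptic curve, let $n\ge2$, and let $C$ be a torsor representing $\sigma\in\Sha(E)[n]$. For a number field $K'\supset K$, every $K'$-point $H$ of the Picard variety $\Pic^n(C)$ is represented by a $K'$-rational divisor, since the obstruction in $\Br K'$ vanishes everywhere locally \cite{Cassels}. Thus $|H|\cong\PP^{n-1}_{K'}$.

Let $\xi_H\in H^1(K',E[n])$ be the class of the torsor $\{P\in C:nP\sim H\}$. Writing $\kappa=\kappa_n$ for the Kummer map, we have
\begin{equation}\label{eq:shift}
\xi_{H+e}=\xi_H+\kappa(e)\qquad\text{for } e\in E(K').
\end{equation}
In particular, the lifts of $\sigma$ to $H^1(K,E[n])$ are the classes $\xi_H$ with $H\in\Pic^n(C)(K)$. There are finitely many lifts, because $E(K)/nE(K)$ is finite.

For a field extension $M/K'$ of degree $n$, put
\[
T_M=\ker(\Tr\colon\Res_{M/K'}E\to E).
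\]
This is an abelian variety over $K'$ of dimension $n-1$ containing $E[n]$. The image of $\xi_H$ in $H^1(K',T_M)$ is the torsor $\{P\in\Res_{M/K'}C:\Tr P\sim H\}$. Hence
\begin{equation}\label{eq:trace}
\xi_H\text{ dies in }T_M\iff \Tr P\sim H\text{ for some }P\in C(M).
\end{equation}
The definitions of $\xi_H$ and $T_M$, and the statements \eqref{eq:shift} and \eqref{eq:trace}, are equally valid over completions of $K$.

\section{Minimal visualizations of every large dimension}\label{sec:large}

In this section we prove Theorem~\ref{thm:all_large}. The curves lie on a surface that splits the classes $b_\sigma$, and their genus is adjusted by imposing multiple points.

\begin{proof}[Proof of Theorem~\ref{thm:all_large}]
On a projective variety every Brauer class is represented by a Severi--Brauer scheme (Gabber; see \cite[Chapter 4]{CTS}). Choose one over $A^\vee$ for each $b_\sigma$ with $\sigma\in S$. Let $W\to A^\vee$ be the fiber product of these schemes and of $A^\vee\times\PP^2$. Every $b_\sigma$ pulls back to zero on $W$. Over $\Kbar$ the variety $W$ is a tower of projective bundles over $A^\vee$, so $\Pic^0(W)=A$. Its fiber over the origin is a product of projective spaces over $K$, so we can choose distinct points $y_0,\dots,y_3\in W(K)$.

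Cut $W$ by general hypersurfaces of large degree through these four points. By Bertini's theorem we obtain a smooth geometrically integral surface $Y_0\subset W$ containing them. The Lefschetz hyperplane theorem gives $\Pic^0(Y_0)=A$. Fix a very ample divisor $H$ on $Y_0$. Let $Y$ be the blow-up of $Y_0$ at the points $y_i$, with exceptional curves $\mathcal E_i$.

A smooth member of $|kH|$ has genus $\gamma(k)=1+\frac12(k^2H^2+kH\cdot K_{Y_0})$. Given a large integer $d$, choose $k$ with $\gamma(k-1)<d\le\gamma(k)$. Then $\gamma(k)-d=O(k)$. By Gauss's theorem that every nonnegative integer is a sum of three triangular numbers,
\[
\gamma(k)-d=\binom{m_1}2+\binom{m_2}2+\binom{m_3}2,\qquad 1\le m_i=O(\sqrt k).
\]
Put $m_0=1$. For large $d$ we have $k>\sum m_i$. Consider the complete linear system $\Lambda$ of the divisor
\[
kH-\sum_{i=0}^3m_i\mathcal E_i=\Bigl(k-\sum_{i=0}^3m_i\Bigr)H+\sum_{i=0}^3m_i(H-\mathcal E_i).
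\]
The systems $|H|$ and $|H-\mathcal E_i|$ are free of base points, and together they embed $Y$ in a product of five projective spaces. All five coefficients on the right are positive, so $\Lambda$ is very ample. By adjunction its smooth members have genus $d$.

In characteristic zero a general pencil in a very ample system is a Lefschetz pencil. So the members of $\Lambda$ have at worst nodes outside a subset of codimension two. For $d>\dim A$, all three parts of Proposition~\ref{prop:system} therefore apply. Lemma~\ref{lem:spec} gives infinitely many smooth members $X$ over $K$ such that $A\to\Jac(X)$ is injective and $\End_{\Kbar}(\Jac(X)/A)=\Z$, with the quotients pairwise non-isogenous over $\Kbar$.

Each such $X$ has a rational point, because $X\cdot\mathcal E_0=1$. By Lemma~\ref{lem:brauer}, $S$ is visible in $\Jac(X)$. Since $\Jac(X)/A$ is simple and $S\ne0$, this object is minimal.
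\end{proof}

\section{A linear threshold for elliptic curves}\label{sec:linear}

In this section we prove Theorem~\ref{thm:linear}. We first construct the two kinds of simple factors to be glued, and then the local conditions that detect minimality.

\subsection{Factors from restriction of scalars}\label{subsec:res}

A lattice $\Pi$ with a continuous action of $\Gal(\Kbar/K)$ defines a twist $E\otimes\Pi$ of a power of $E$; see \cite{MRS}. Let $K_0\supset K$ be a number field over which all endomorphisms of $E$ are defined. Then
\[
\Hom_{K_0}(E\otimes\Pi,E\otimes\Pi')=\End_{\Kbar}(E)\otimes\Hom_{\Gal(\Kbar/K_0)}(\Pi,\Pi').
\]
Call $E\otimes\Pi$ \textsf{new over $K_0$} if $\Pi\otimes\Q$ is a nontrivial, absolutely irreducible representation of $\Gal(\Kbar/K_0)$. By the formula, such a twist is simple, and it is not isogenous to any twist whose lattice becomes trivial over $K_0$. So if a construction gives new twists over arbitrarily large $K_0$, we can repeat it to obtain pairwise non-isogenous simple varieties.

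Part (1) of the next proposition is essentially the argument of \cite[Section 4]{BCC}.

\begin{proposition}\label{prop:stack}
Let $\xi\in H^1(K,E[n])$ lift a nonzero element $\sigma\in\Sha(E)$.
\begin{enumerate}
\item The class $\xi$ dies in infinitely many pairwise non-isogenous simple abelian varieties $P\supset E[n]$ of dimension $n-1$.
\item Suppose that $\xi$ dies in each of the pairwise non-isogenous simple abelian varieties $P_1,\dots,P_s\supset E[n]$, where $s\ge1$. Then the quotient of $E\times P_1\times\dots\times P_s$ by the diagonal copy of $E[n]$ is minimal in $\V(E/K,\sigma)$.
\end{enumerate}
In particular, $\V(E/K,\sigma)$ has minimal objects of dimension $1+s(n-1)$ for all $s\ge1$.
\end{proposition}

\begin{proof}
(1) Write $\xi=\xi_H$. The variety of ordered $n$-tuples of points of $C$ with sum in $|H|$ is geometrically isomorphic to $E^{n-1}$. It is thus a geometrically irreducible cover of $|H|$ with group $S_n$. By Hilbert's theorem there is a $K$-rational divisor in $|H|$ with Galois group $S_n$ over $K_0$. Let $M$ be its residue field. Then $T_M$ is the twist by the lattice of vectors in $\Z^n$ with sum zero, so it is new over $K_0$. By \eqref{eq:trace}, $\xi$ dies in $T_M$.

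(2) Lemma~\ref{lem:glue} shows that $\sigma$ is visible. If any factor is omitted, then $\Delta_I=0$ and only the zero class is visible.
\end{proof}

\subsection{Prym varieties of prescribed dimension}

The second kind of factor only has to kill Kummer classes. This leaves enough freedom to choose its dimension.

\begin{proposition}\label{prop:prym}
Let $E'/K$ be an elliptic curve, and let $z_1,\dots,z_r\in E'(K)$, with $r\geq1$, be points outside $E'[2]$ with distinct $x$-coordinates. Let $m\ge3$ and $h$ be integers with
\[
m-1+\lceil r/2\rceil\le h\le 2m-2,\qquad (m,h)\ne(4,4).
\]
Then there are infinitely many pairwise non-isogenous simple abelian varieties $F\supset E'[m]$ of dimension $h$ such that $\kappa_n(z_j)$ dies in $F$ for all $j$ and all $n\mid m$.
\end{proposition}

\begin{proof}
Let $c_0=\infty,c_1,c_2,c_3$ be the branch values of $x\colon E'\to\PP^1$. Put $\delta=2m-2-h$, so that $0\le\delta\le m-2$. Write $\delta=\delta_0+3\delta_1$ with $0\le\delta_0\le2$. Since $(m,\delta)\ne(4,2)$, both $\delta_0$ and $\delta_1$ are at most $\lceil(m-2)/2\rceil$.

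By a \emph{configuration} we mean a tuple of distinct points of $\PP^1$, labelled with multiplicities and values as follows:
\begin{itemize}
\item $\delta_0$ points of multiplicity $2$ and value $c_0$;
\item $\delta_1$ points of multiplicity $2$ and value $c_i$, for each $i=1,2,3$;
\item points $t_0,t_1,\dots,t_r$ of multiplicity $1$ and values $c_0,x(z_1),\dots,x(z_r)$.
\end{itemize}
With the Galois group permuting $c_1,c_2,c_3$, the configurations form an open subset of a product of Weil restrictions of $\PP^1$. So the $K$-rational ones are Zariski dense.

Put $\ell_c(p,q)=p-cq$ for $c\ne\infty$, and $\ell_\infty(p,q)=q$. Given a configuration, let $\calK\subset\calO_{\PP^1}(m)^2$ be the sheaf of pairs $(p,q)$ such that, at each point with value $c$, the section $\ell_c(p,q)$ vanishes to at least the assigned multiplicity. It is a bundle of rank $2$ and degree $2m-(2\delta+r+1)\ge1$.

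We claim that $\calK$ is globally generated for some $K$-rational configuration. This is the open condition $H^1(\calK(-1))=0$, so one example over $\Kbar$ suffices. A cyclic isogeny $E''\to E'$ of degree $m$ induces a degree $m$ map $p/q$ between the $x$-lines. Each fiber of the isogeny contains at most two points of $E''[2]$. Hence $p/q$ has at least $\lceil(m-2)/2\rceil$ double points above each $c_i$. It also has a simple point above $c_0$, coming from the origin. We can therefore choose a configuration for which $(p,q)$ is a nowhere vanishing section of $\calK$. Then $\calK$ is an extension of $\calO(\deg\calK)$ by $\calO$, which proves the claim. Fix a $K$-rational configuration with $\calK$ globally generated.

For a branch value $c$, let $R_c$ be the sum of the points with value $c$, taken with their multiplicities. The map $\ell_c\colon\calK\to\calO(m)(-R_c)$ is a surjection of sheaves. So for a general section $(p,q)$ of $\calK$, the divisor of $\ell_c(p,q)$ is $R_c$ plus a reduced divisor disjoint from the configuration. In particular $p$ and $q$ have no common zero on the configuration. They have none elsewhere, since a general section of $\calK$ vanishes nowhere. Thus $f=p/q$ has degree $m$, and above the four branch values it has $\delta$ double points and $4m-2\delta$ simple points.

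The curves $q(t)\,x(P)=p(t)$ form a linear system $\Lambda$ on $Y=E'\times\PP^1$. The normalization $X$ of a general member is a double cover of the $t$-line with $4m-2\delta$ branch points, so it has genus $h+1$. Write $\calK\cong\calO(a)\oplus\calO(b)$, with $a,b\ge0$ and $a+b\ge1$. The sections of $\calK$ map its ruled surface birationally onto a rational normal scroll, possibly a cone or a plane. So the map defined by $\Lambda$ is birationally $(P,t)\mapsto(x(P),t)$, and parts (1) and (2) of Proposition~\ref{prop:system} apply. By Lemma~\ref{lem:spec} we obtain infinitely many such covers $\pi\colon X\to E'$ over $K$, of degree $m$, with $\pi^*$ injective and with the quotients $\Jac(X)/E'$ simple and pairwise non-isogenous.

Put $F=\ker(\pi_*\colon\Jac(X)\to E')$. It is the dual of $\Jac(X)/E'$, and it contains $\pi^*E'[m]$. The map $\pi^*$ sends the Kummer sequence for multiplication by $m$ to the sequence
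\[
0\to F\to\Jac(X)\to E'\to0 .
\]
Hence $\kappa_m(z)$ dies in $F$ whenever $z\in\pi_*\Jac(X)(K)$. The points $(z_j,t_j)$ and $(0,t_0)$ are smooth rational points of the chosen member of $\Lambda$, and their difference maps to $z_j$. Finally, for $n\mid m$ the image of $\kappa_n(z_j)$ in $H^1(K,E'[m])$ is $(m/n)\kappa_m(z_j)$.
\end{proof}

\subsection{Local conditions}

The first lemma rests on the classical local--global principle for $H^1(K,E[p])$, due to Tate; see \cite{Cassels}.

\begin{lemma}\label{lem:cheb}
Let $\xi\in H^1(K,E[n])$ lift a class $\sigma\in H^1(K,E)$ of exact order $n\ge2$. Then $\xi$ is nonzero in $H^1(K_v,E[n])$ for infinitely many places $v$.
\end{lemma}

\begin{proof}
Let $p\mid n$ be prime, and let $\eta\in H^1(K,E[p])$ be the image of $\xi$ under multiplication by $n/p$. It lifts $(n/p)\sigma$, so $\eta\ne0$. Suppose that $\eta$ vanishes at almost all places. Represent it by a cocycle on a finite Galois group through which the action on $E[p]$ factors. By Chebotarev's theorem, its class vanishes on every cyclic subgroup. Its restriction to $K(E[p])$ is a homomorphism, hence zero. So $\eta$ is inflated from a subgroup $G\subset\GL_2(\F_p)$, and it vanishes on the cyclic subgroups of $G$. The Sylow $p$-subgroups of $G$ are cyclic, so $\eta=0$, a contradiction.
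\end{proof}

The subgroup $\calT_v$ below plays the role of the transverse local condition of Mazur and Rubin \cite{MR}.

\begin{lemma}\label{lem:local}
Let $n\ge2$, and let $v\nmid n$ be a finite place of good reduction for $E$. There is a $K_v$-rational divisor $D_v\in|n\cdot 0|$ on $E$ that is the spectrum of a totally ramified extension $M_v/K_v$ of degree $n$. The subgroup
\[
\calT_v=\ker\bigl(H^1(K_v,E[n])\to H^1(K_v,T_{M_v})\bigr)
\]
meets $\kappa(E(K_v))$ only in $0$.
\end{lemma}

\begin{proof}
Take a Weierstrass model with good reduction and a uniformizer $\varpi$. Let $u$ be $x^{n/2}$ or $x^{(n-3)/2}y$, according to the parity of $n$, and let $D_v$ be the divisor of zeros of $u-\varpi^{-1}$. A point of $D_v$ is not integral, so it lies in the formal group, where $v(u)=-n\,v(x/y)$. Thus $v(x/y)=1/n$, which gives the first assertion.

By \eqref{eq:trace}, $\kappa(e)\in\calT_v$ if and only if $e=\Tr P$ for some $P\in E(M_v)$. All conjugates of $P$ have the same reduction, which lifts to a point $P_0\in E(K_v)$. Then $e-nP_0$ lies in the kernel of reduction, which is $n$-divisible. So $\kappa(e)=0$.
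\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

We may assume that $n$ is the exponent of $S$. Choose generators $\sigma_1,\dots,\sigma_r$ with $\sigma_1$ of order $n$. Let $C_i$ represent $\sigma_i$, and fix $H_i\in\Pic^n(C_i)(K)$. By Lemma~\ref{lem:cheb} there is a finite set $\Sigma$ of places, each as in Lemma~\ref{lem:local}, such that
\begin{equation}\label{eq:Sigma}
\text{every lift of $\sigma_1$ to $H^1(K,E[n])$ is nonzero at some $v\in\Sigma$.}
\end{equation}
Fix $D_v$, $M_v$ and $\calT_v$ for each $v\in\Sigma$.

\subsection*{Step 1. Construct factors with prescribed local behavior}

Fix $i$, and a field $K_0$ as in Section~\ref{subsec:res}. For $v\in\Sigma$ consider the set of $e\in E(K_v)$ such that $H_i+e\sim nP$ for some $P\in C_i(K_v)$. It is a coset of $nE(K_v)$, so it is open and nonempty. Choose $x_0\in K$ that is close, for each $v\in\Sigma$, to the $x$-coordinate of a point of this coset outside $E[2]$. Let $e_i\in E(\Kbar)$ have $x$-coordinate $x_0$, and put $L_i=K(e_i)$. By Hilbert's theorem we can arrange that $L_i$ is a quadratic extension not contained in $K_0$. We can also arrange that $e_i$ has infinite order, since only finitely many torsion points have degree at most $2$ over $K$.

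Each $v\in\Sigma$ then splits in $L_i$, and at some place $w\mid v$ we have $H_i+e_i\sim nP_w$ with $P_w\in C_i(K_v)$. The point $e_i$ is a $K$-rational point of the quadratic twist
\[
E_i'=\ker(\Tr\colon\Res_{L_i/K}E\to E),
\]
which is new over $K_0$.

Next consider $|H_i+e_i|\cong\PP^{n-1}_{L_i}$. At the chosen place $w\mid v$ it contains the translate of $D_v$ by $P_w$. By Krasner's lemma, all nearby divisors are also isomorphic to $\operatorname{Spec}M_v$. Over $K_0L_i$, the Weil restriction of this linear system to $K$ is the product of the system and its conjugate. Ordering the points of both divisors gives a geometrically irreducible cover of it with group $S_n\times S_n$. Hilbert's theorem therefore gives an $L_i$-rational divisor in $|H_i+e_i|$ with two properties. The divisor and its conjugate together have Galois group $S_n\times S_n$ over $K_0L_i$; and its residue field $M_i$ satisfies
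\begin{equation}\label{eq:completion}
M_i\otimes_{L_i}(L_i)_w\cong M_v\qquad\text{for each $v\in\Sigma$ and the chosen $w\mid v$.}
\end{equation}

Put $T_i=\Res_{L_i/K}T_{M_i}$, of dimension $2n-2$. Over $K_0L_i$ the representation defining this twist is a sum of two non-isomorphic absolutely irreducible representations, and $\Gal(\Kbar/K_0)$ interchanges them. So $T_i$ is new over $K_0$. We do this for $i=1,\dots,r$, enlarging $K_0$ each time. The $2r$ varieties $T_i$ and $E_i'$ are then simple and pairwise non-isogenous.

\subsection*{Step 2. Find a minimal object with an elliptic factor}

Both $E[n]$ and $E_i'[n]$ lie in $\Res_{L_i/K}E[n]\subset T_i$. Define
\[
\Delta=\prod_{i=1}^r\bigl(E[n]\times E_i'[n]\bigr),\qquad
\alpha\bigl((a_i,b_i)_i\bigr)=\sum_i a_i,\qquad
\beta\bigl((a_i,b_i)_i\bigr)=(a_i+b_i,\,b_i)_i\in\prod_{i=1}^r(T_i\times E_i').
\]
The map $\beta$ is injective. Let $B$ be the resulting glued variety, of dimension $2rn-r+1$.

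Consider the class $(\xi_{H_i},\kappa(e_i))$ in the $i$th factor of $H^1(K,\Delta)$. It maps to $\sigma_i$ under $\alpha$, and to zero in $H^1(K,E_i')$. By Shapiro's lemma and \eqref{eq:shift}, its image in $H^1(K,T_i)=H^1(L_i,T_{M_i})$ is that of $\xi_{H_i+e_i}$, which is zero by \eqref{eq:trace}. So $S$ is visible in $B$.

Suppose that $\sigma_1$ remained visible after omitting all the $E_i'$. By Lemma~\ref{lem:glue} it would have a lift $\xi=\eta_1+\dots+\eta_r$, where $\eta_i\in H^1(K,E[n])$ dies in $T_i$. Let $v\in\Sigma$. By \eqref{eq:completion}, each $\eta_i$ localizes into the same subgroup $\calT_v$, and hence so does $\xi$. But $\xi$ also localizes into $\kappa(E(K_v))$, because $\sigma_1\in\Sha(E)$. By Lemma~\ref{lem:local}, $\xi$ vanishes at every $v\in\Sigma$. This contradicts \eqref{eq:Sigma}.

Now let $B_1\subset B$ be a minimal object of $\V(E/K,S)$. By what we have just shown, it has the form
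\[
B_1=(E\times P\times E')/\Delta_1,
\]
where $E'$ is one of the $E_i'$ and $P$ is a product of some of the other factors. Let $\beta'\colon\Delta_1\to E'[n]$ be the component of $\beta$ in $E'$.

\subsection*{Step 3. Attach a Prym variety}

For $1\le j\le r$, choose $\theta_j\in H^1(K,\Delta_1)$ that maps to $\sigma_j$ and dies in $P\times E'$. Then $\beta'_*\theta_j=\kappa(z_j)$ for some $z_j\in E'(K)$. Since $E'(K)$ is infinite, we can change the $z_j$ by elements of $nE'(K)$ so that they lie outside $E'[2]$ and have distinct $x$-coordinates.

Call $h$ \textsf{admissible} if $(m,h)$ satisfies the hypotheses of Proposition~\ref{prop:prym} for some multiple $m$ of $n$. For admissible $h$, take $F$ of dimension $h$ as in that proposition, not isogenous to any $T_i$ or $E_i'$. Put
\[
B_2=(E\times P\times E'\times F)/\Delta_1,
\]
where $\Delta_1$ maps to $F$ through $\beta'$. The classes $\theta_j$ show that $S$ is visible in $B_2$.

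We check minimality with Lemma~\ref{lem:glue}. Omitting either $E'$ or $F$ replaces $\Delta_1$ by $\ker\beta'$, which maps to zero in both of these factors. The visible subgroup is then the one obtained by omitting $E'$ from $B_1$. Omitting a factor of $P$ gives the same submodule of $\Delta_1$ for $B_2$ as for $B_1$, and the extra factor $F$ can only shrink the visible subgroup. Since $B_1$ is minimal, in neither case is all of $S$ visible. So $B_2$ is minimal, of dimension $\dim B_1+h$.

\subsection*{Step 4. Count dimensions}

Let $d\ge3rn$. Suppose first that $r\ge2$. For $m=rn,(r+1)n,\dots$ we have $m\ge n+\lceil r/2\rceil$, so no integer lies in a gap between consecutive intervals $[\,m-1+\lceil r/2\rceil,\,2m-2\,]$. Thus every $h\ge rn-1+\lceil r/2\rceil$ with $h\neq4$ is admissible. We have $d-\dim B_1\ge rn+r-1\ge5$, so Step 3 gives a minimal object of dimension $d$.

Suppose now that $r=1$. If $n=2$, Proposition~\ref{prop:stack} gives every $d\ge2$, so assume $n\ge3$. Omitting $T_1$ from $B$ leaves the submodule of $\Delta$ defined by $a_1+b_1=0$. This is killed by $2$, because $E\cap E_1'=E[2]$ in $\Res_{L_1/K}E$. So $T_1$ cannot be omitted, and $B_1=B$ has dimension $2n$. Step 3 gives the dimension $2n+h$ for each admissible $h$.

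We may also replace $E_1'$ by a variety $F$ from Proposition~\ref{prop:prym}, applied with $z_1=e_1$ and with $F$ not isogenous to $T_1$. The class $(\xi_{H_1},\kappa(e_1))$ shows that $\sigma_1$ is visible in $(E\times T_1\times F)/\Delta$. Neither factor can be omitted, by the previous paragraph and Step 2. This gives the dimension $2n-1+h$.

The intervals $[m,2m-2]$ with $n\mid m$ show that every $h\ge n$ is admissible, except for $h=2n-1$, and for $h=4$ when $n=4$. No two exceptions are consecutive. So one of $d-2n$ and $d-2n+1$ is admissible, and the proof is complete. \qed

\section{Minimality of the de Jong construction}\label{sec:dejong}

In this section we prove Theorem~\ref{thm:dejong}. Let $C$ represent $\sigma$, fix $H\in\Pic^n(C)(K)$, and identify $E$ with its dual. The class $b_\sigma\in\Br E\subset\Br K(E)$ has order $n$. It is split by any extension of $K$ over which $C$ has a point, and there is one of degree $n$. So it is the class of a division algebra of degree $n$ over $K(E)$; this is $D_\sigma$. We obtain maximal subfields of $D_\sigma$ from spectral curves, in the sense of Beauville, Narasimhan and Ramanan \cite{BNR}.

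\subsection{The Azumaya algebra}

\begin{lemma}\label{lem:azumaya}
There is an Azumaya algebra $\calA$ of degree $n$ on $E$ with the following properties.
\begin{enumerate}
\item Its fiber at every closed point is a matrix algebra.
\item We have $H^0(E_{\Kbar},\calA)=\Kbar$. If $\calM$ is a line bundle of positive degree, then $H^1(E,\calA\otimes\calM)=0$ and $h^0(E,\calA\otimes\calM)=n^2\deg\calM$.
\item Every field extension of $K(E)$ that splits $\calA$ also splits $b_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=\Sym^nC$, and define $s\colon W\to E$ by $s(D)=[D-H]$. The pullback of $s$ along $[n]\colon E\to E$ is $E\times|H|$, where $(e,D)$ corresponds to the translate of $D$ by $e$. So $W$ is a Severi--Brauer scheme over $E$. Let $\calA$ be its Azumaya algebra. The fiber of $s$ at a closed point $e$ is $|H+e|$, which is a projective space by Section~\ref{subsec:divisors}. This proves (1).

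We have $[n]^*\calA\cong M_n(\calO_E)$, so $\calA$ has degree $0$. The global sections of $\calA$ over $\Kbar$ are the matrices fixed by conjugation by $E[n]$, acting through its action on $|H|$. They are scalars, because the theta group acts irreducibly on $H^0(C_{\Kbar},H)$ \cite[\S1]{Mumford}. The group $H^1(\calA\otimes\calM)$ is a direct summand of $H^1([n]^*(\calA\otimes\calM))=0$. With Riemann--Roch this proves (2).

For $P\in C(\Kbar)$, let $W_P\subset W_{\Kbar}$ be the divisor of those $D$ that contain $P$. The class of $W_{P'}-W_P$ lies in $\Pic^0(W_{\Kbar})=s^*\Pic^0(E_{\Kbar})$. Restricting to a curve $\{x+D_0:x\in C\}$ shows that it equals $s^*(P'-P)$. So $s^*$ sends the cocycle $\tau\mapsto\tau P-P$, which represents $\sigma$, to the coboundary of $[W_P]$. By \eqref{eq:HS} the class $s^*b_\sigma$ is constant. It is zero because $W$ has a rational point above the origin. Finally, the generic fiber of $s$ has a point over any field that splits $\calA$, and (3) follows.
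\end{proof}

\subsection{A family of spectral curves}

Put $\mu=n(n-1)/2$, and let $g\ge n^4$. Choose integers $\delta$ and $k$ with
\[
g=1+k\mu-\delta,\qquad 2\le\delta\le\mu+1 .
\]
Since $n^4\ge\mu(2\mu+7)$, we have $k\ge2\delta+5$. Fix a line bundle $\calN$ of degree $k$ on $E$. Fix also a reduced $K$-rational divisor $Z$ of degree $\delta$ that avoids the origin, for instance a general member of $|\delta\cdot0|$.

Let $\Lambda^\circ$ be the affine space of polynomials
\[
f=\lambda^n+a_1\lambda^{n-1}+\dots+a_n,\qquad a_i\in H^0(E,\calN^i),
\]
such that every $a_i$ vanishes at the origin, $a_{n-1}$ vanishes on $Z$, and $a_n$ vanishes on $2Z$. Each $a_i$ ranges over the sections of a line bundle of degree at least $k-1-2\delta\ge4$. So at any one point of $E$, the first three Taylor coefficients of $a_i$ that are not required to vanish can be chosen freely. Moreover
\[
\dim\Lambda^\circ=k\,\frac{n(n+1)}2-n-3\delta .
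\]

The equation $f=0$ defines a curve $\Gamma_f$ in the total space of $\calN$. It is finite and flat of degree $n$ over $E$, and has arithmetic genus $1+k\mu$. It is singular at the $\delta$ points $(P,0)$ with $P\in Z$. Blow up these points, and let $X_f$ be the total transform of $\Gamma_f$ minus twice the exceptional divisor. The $X_f$ form a proper flat family over $\Lambda^\circ$ of curves of arithmetic genus $g$.

\begin{lemma}\label{lem:nodal}
The general curve $X_f$ is smooth. Outside a subset of codimension two in $\Lambda^\circ$, the curve $X_f$ has at worst nodes.
\end{lemma}

\begin{proof}
We work over $\Kbar$, at points lying above $P\in E$, with a local parameter $t$ at $P$. There are four cases.

\emph{Points $(P,\lambda_0)$ with $P\notin Z$ and $P\ne0$.} The Taylor coefficients of $1$, $t$, $t^2$, $\lambda-\lambda_0$ and $t(\lambda-\lambda_0)$ in $f$ can be chosen freely by varying $a_{n-1}$ and $a_n$. So a singularity at a given point has codimension $3$, and one that is not a node has codimension $4$. The point moves in a surface.

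\emph{Points $(P,\lambda_0)$ with $P\in Z$ and $\lambda_0\ne0$.} Here $f(P,\lambda)/\lambda^2$ is an arbitrary monic polynomial of degree $n-2$. A double root at $\lambda_0$ is impossible or has codimension $2$. The vanishing of $\partial f/\partial t$ is one more condition, since it involves the free coefficient of $t$ in $a_{n-1}$. The point moves in a curve, so singularities of this kind occur in codimension at least $2$.

\emph{Points on an exceptional curve.} Write $f=f_2+f_3+\cdots$ at $(P,0)$, with $f_j$ homogeneous of degree $j$ in $t$ and $\lambda$. A singular point of $X_f$ on the exceptional curve is a multiple zero of $f_2$ that is also a zero of $f_3$. The discriminant of $f_2$ vanishes on an irreducible hypersurface in $\Lambda^\circ$. At a general point of it the double zero has $t\ne0$, and the coefficient of $t^3$ in $f_3$ is free. So these singularities also occur in codimension at least $2$.

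\emph{The point $(0,0)$.} This is the only point above the origin. It is singular on the hyperplane where the coefficient of $t$ in $a_n$ vanishes. The coefficient of $t\lambda$ is free, so at a general point of this hyperplane the singularity is a node.
\end{proof}

Let $\Phi$ be the variety of sections $\varphi\in H^0(E,\calA\otimes\calN)$ such that $\varphi(0)$ is nilpotent of rank $n-1$ and $\varphi(P)$ has rank $n-2$ for all $P\in Z$. The rank condition forces the minors of size $n-1$ to vanish on $Z$, and the determinant to vanish on $2Z$. So the characteristic polynomial defines a morphism $\chi\colon\Phi\to\Lambda^\circ$.

\begin{lemma}\label{lem:dominant}
The variety $\Phi$ is dominated by an open subset of an affine space over $K$, and $\chi$ is dominant.
\end{lemma}

\begin{proof}
Since $k>2+2\delta$, Lemma~\ref{lem:azumaya}(2) shows that a section of $\calA\otimes\calN$ can be prescribed modulo $t^2$ at the origin and at the points of $Z$. By Lemma~\ref{lem:azumaya}(1), $\Phi$ is therefore the product of an affine space, the regular nilpotent orbit in $M_n$, and a Weil restriction of the variety of matrices of rank $n-2$. The last two factors are orbits of rational points under $\GL_n$ and under a Weil restriction of $\GL_n\times\GL_n$. This proves the first assertion, and shows that $\Phi$ is geometrically irreducible with
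\[
\dim\Phi=n^2k-n-4\delta=\dim\Lambda^\circ+g-1 .
\]
It now suffices to find, over $\Kbar$, a nonempty fiber of $\chi$ of dimension at most $g-1$.

By Tsen's theorem $\calA_{\Kbar}=\mathcal End(V)$ for a vector bundle $V$ of rank $n$. By Lemma~\ref{lem:azumaya}(2), the automorphisms of $V$ are scalars. Choose $\varphi\in\Phi(\Kbar)$ that is congruent modulo $t^2$ to the companion matrix of $\lambda^n-t$ at the origin, and to $\operatorname{diag}(t,-t,1,\dots,1)$ at each point of $Z$. Put $f=\chi(\varphi)$. Then $f$ is Eisenstein at the origin, so $\Gamma_f$ is integral. The points $(P,0)$ with $P\in Z$ are nodes of $\Gamma_f$, and $X_f$ is the normalization at these nodes.

Each $\varphi'\in\chi^{-1}(f)$ makes $V$ the direct image of a torsion-free sheaf of rank one on $\Gamma_f$. Two such sheaves are isomorphic exactly when the corresponding sections are conjugate under $\operatorname{Aut}V$ \cite[Proposition 3.6]{BNR}, that is, when they are equal. By the rank condition these sheaves are not locally free at the $\delta$ nodes. They are therefore direct images of torsion-free sheaves of rank one on $X_f$.

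The curve $X_f$ is integral with planar singularities. So its compactified Jacobian, which parametrizes such sheaves of a given degree, has dimension $g$ \cite{AIK}. Map it to $\Pic E$ by taking the determinant of the direct image. Tensoring a sheaf with the pullback of $\calM\in\Pic^0E$ multiplies this determinant by $\calM^n$. Hence the map is onto a component of $\Pic E$ and its fibers there are all isomorphic, so they have dimension $g-1$. Our sheaves lie in the fiber over $\det V$. Thus $\dim\chi^{-1}(f)\le g-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dejong}]
Let $Y$ be the ruled surface obtained by completing the total space of $\calN$, so that $\Pic^0(Y)=E$. Allowing an arbitrary constant as the coefficient of $\lambda^n$ gives a linear system $\Lambda$ on $Y$ without fixed components, in which $\Lambda^\circ$ is the complement of a hyperplane. The ratios of the sections $a_n$ generate $\Kbar(E)$, and a ratio $a_{n-1}\lambda/a_n$ then generates $\Kbar(Y)$. So $\Lambda$ defines a birational map. By Lemma~\ref{lem:nodal}, all three parts of Proposition~\ref{prop:system} apply. Hence for the geometric generic $f$, the quotient $\Jac(X_f)/E$ has endomorphism ring $\Z$ and receives no nonzero homomorphism from a constant abelian variety.

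By Lemma~\ref{lem:dominant} there is an open subset $U$ of an affine space over $K$, with a morphism $U\to\Phi$ whose composite with $\chi$ is dominant. We shrink $U$, pull back the family, and apply Lemma~\ref{lem:spec}. This gives infinitely many $\varphi\in\Phi(K)$ for which $f=\chi(\varphi)$ is Eisenstein at the origin, the curve $X=X_f$ is smooth of genus $g$, the map $E\to\Jac(X)$ is injective, and $\End_{\Kbar}(\Jac(X)/E)=\Z$. The quotients may be taken pairwise non-isogenous.

For such $\varphi$, trivialize $\calN$ at the generic point. Then $K(X)=K(E)(\varphi)$ is a subfield of degree $n$ in the generic fiber of $\calA$, so it splits $\calA$. By Lemma~\ref{lem:azumaya}(3) it splits $D_\sigma$, and it therefore embeds in $D_\sigma$ as a maximal subfield. The Eisenstein condition shows that $\pi\colon X\to E$ is totally ramified above the origin. Thus $X$ is a de Jong curve, and its unique point above the origin is rational. Since $\Br X$ injects into $\Br K(X)$, we have $\pi^*b_\sigma=0$. By Lemma~\ref{lem:brauer}, $\sigma$ is visible in $\Jac(X)$. This object is minimal because $\Jac(X)/E$ is simple.
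\end{proof}

\section{Elements of small order}\label{sec:small}

In this section we prove Theorem~\ref{thm:small}. We use Mazur's theorem \cite{Mazur} in the following form, which is also explained in \cite[Section 3]{BD}: every class in the $3$-Selmer group of $E$ dies in some elliptic curve $F$, under an isomorphism $E[3]\cong F[3]$.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
No object has dimension below the visibility dimension, which is at least $2$. An object of exactly that dimension is minimal.

For order $2$, Proposition~\ref{prop:stack} gives every $d\ge2$.

For order $3$, fix a lift $\xi\in H^1(K,E[3])$ of $\sigma$. Apply Proposition~\ref{prop:stack}(2) to simple surfaces from Proposition~\ref{prop:stack}(1), with or without Mazur's elliptic curve. This again gives every $d\ge2$.

For order $6$, write $\sigma=\sigma_2+\sigma_3$ with $\sigma_p$ of order $p$, and choose lifts $\xi_p\in H^1(K,E[p])$. Let $F$ be an elliptic curve in which $\xi_3$ dies. Given $s\ge1$, choose elliptic curves $P_1,\dots,P_s$ in which $\xi_2$ dies, not isogenous to each other or to $F$. Glue these to $E$ along $\Delta=E[2]\times E[3]$, which maps to each $P_i$ through $E[2]$ and to $F$ through $E[3]$. By Lemma~\ref{lem:glue}, $\sigma$ is visible in the result. Omitting any factor leaves a visible subgroup killed by $2$ or by $3$. So we have a minimal object of dimension $s+2$. Thus every $d\ge3$ occurs, and $d=2$ occurs exactly when it is the visibility dimension.
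\end{proof}

\begin{example}\label{ex:five}
Let $E/\Q$ be the curve $y^2=x^3-x^2-169321x-28379327$, with label \texttt{161472.bz.1}. By \cite[Theorem 1.5 and Section 3]{BCC}, we have $E(\Q)=0$ and $\Sha(E)[5]\cong(\Z/5\Z)^2$. Moreover, this group is visible in $(E\times P_1)/E[5]$ and in $(E\times P_2)/E[5]$, where $P_1$ is an elliptic curve and $P_2$ is a simple abelian surface. A nonzero $\sigma\in\Sha(E)[5]$ has a unique lift to $H^1(\Q,E[5])$, which therefore dies in both $P_1$ and $P_2$. In Proposition~\ref{prop:stack} we may use either, both or neither of these, together with any number of factors of dimension $4$. So $\V(E/\Q,\sigma)$ has minimal objects of every dimension $d\ge2$. By Theorem~\ref{thm:linear}, the category $\V(E/\Q,5)$ has minimal objects of every dimension $d\ge30$.
\end{example}

For an element of order $n$, any failure of the conclusion of Theorem~\ref{thm:small} must occur in a dimension below $3n$. We do not know whether there is one.

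\begin{question}\label{q:gaps}
Is there a nonzero $\sigma\in\Sha(E)$, and an integer $d$ greater than its visibility dimension, such that $\V(E/K,\sigma)$ has no minimal object of dimension $d$?
\end{question}

\end{document}
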